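\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Ot}{\tilde O}
\newcommand{\dG}{\delta_G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ends}{\operatorname{ends}}

\title{The Exact Space Exponent of Pivot-Based Distance Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kadria and Roditty recently showed that pivot-based $1$-hop distance oracles with stretch $k$ need $\widetilde\Omega(m^{1+2/(k+1)})$ space on sparse graphs, provided that constant-degree graphs of essentially optimal girth exist. Matching oracles were known for a restricted family of stretches.

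We determine the optimal space for \emph{every} real $k\ge1$, with \emph{no conjecture}. It is $\widetilde\Theta(m^{1+s(k)})$, where $s(k)=2/(k+1)$ for $k\ge3$, and $s(k)=\ell/(2\ell-1)$ when $3-2/\ell\le k<3-2/(\ell+1)$ for an integer $\ell\ge1$. The lower bound holds on unweighted graphs of maximum degree $3$. For $k<3$ it is polynomially larger than the conditional bound, except at the stretches $3-2/\ell$. The upper bound holds on all weighted graphs, and for $k\ge3$ it fills all the gaps between the stretches of P\v{a}tra\c{s}cu, Roditty, and Thorup.

We also prove unconditionally that pivot-based oracles with $\beta$ hops need $\widetilde\Omega(m^{1+2/(\beta(k+1))})$ space. In place of high girth, our lower bounds use spectral expansion and a compression argument.
\end{abstract}

\section{Introduction}

An \emph{approximate distance oracle} (ADO) with stretch $k$ stores an undirected graph $G$, with $n$ vertices and $m$ edges, so that any distance $\dG(u,v)$ can be estimated within a factor of $k$. We ask how much space this takes when the graph is sparse and queries must be fast.\footnote{Throughout, $k$ and $\beta$ are constants, logarithms are to base $2$ unless marked otherwise, and a tilde hides polylogarithmic factors.}

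Thorup and Zwick~\cite{TZ05} reach space $\Ot(m^{1+2/(k+1)})$ for odd integers $k$. P\v{a}tra\c{s}cu and Roditty~\cite{PR14} reach it for $k=2$, and P\v{a}tra\c{s}cu, Roditty, and Thorup~\cite{PRT12} for all stretches $2j+1\pm2/b$ with positive integers $j,b$ (see also~\cite{AG11}). Kadria and Roditty~\cite{KR26} call this trade-off the \emph{stretch--space curve}. They point out that all these oracles are \emph{pivot-based $1$-hop ADOs}: a vertex has at most $r=\Ot(1)$ \emph{pivots}, and an answer is the length of a walk $u\to p_u\to p_v\to v$ whose middle step, the \emph{hop}, is a stored distance between a pivot of $u$ and a pivot of $v$ (Definition~\ref{def:ado}).

The main theorem of~\cite{KR26} says that such oracles need $\Omega(m^{1+2/(k+1)}/(r^2\log n))$ space. It assumes that for some constant $d\ge3$ there are infinitely many $d$-regular graphs of girth $2\log_{d-1}n-O(1)$. With the graphs known to exist, the same proof gives only $\widetilde\Omega(m^{1+8/(5(k+1))})$. Even under the assumption, the bound was not known to be tight for most real $k$, and the last open problem of~\cite{KR26} asks whether it is.

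\begin{question}
For a given real $k\ge1$, what is the optimal space of a pivot-based $1$-hop ADO with stretch $k$? Can it be determined without a conjecture?
\end{question}

We settle both parts, up to polylogarithmic factors. Define
\[
s(k)=\begin{cases}
\dfrac{\ell}{2\ell-1}&\text{if } 3-\dfrac2\ell\le k<3-\dfrac2{\ell+1}\text{ for an integer }\ell\ge1,\\[2ex]
\dfrac2{k+1}&\text{if }k\ge3.
\end{cases}
\]

\begin{theorem}\label{thm:lower}
For every real $k\ge1$ there is a constant $C$ with the following property. For all large $n$, there is a connected unweighted $n$-vertex graph of maximum degree $3$ on which, for every $r\ge1$, every $r$-pivot $1$-hop $k$-stretch ADO has space at least $m^{1+s(k)}/(r\log n)^C$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For every real $k\ge1$, every connected graph with positive edge weights has an $O(\log n)$-pivot $1$-hop $k$-stretch ADO with $O(m^{1+s(k)}\log^3n)$ space and $O(\log n)$ query time. If $k$ is rational or $k<3$, then the number of pivots and the query time are $O(1)$, and the space is $O(m^{1+s(k)}\log^2n)$.
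\end{theorem}

So a point of the curve is achievable exactly when $k\ge3$ or $k=3-2/\ell$. Theorem~\ref{thm:upper} is due to~\cite{PRT12} for $k<3$ and for $k=2j+1\pm2/b$. At all other stretches it gives polynomially less space than the previous ADOs with $\Ot(1)$ query time that we know of, pivot-based or not. Table~\ref{tab:exp} lists some values.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lccccc@{}}
\toprule
Stretch $k$ & $1.5$ & $2.2$ & $3$ & $3.8$ & $4.2$\\
\midrule
Unconditional lower bound~\cite{KR26} & $16/25$ & $1/2$ & $2/5$ & $1/3$ & $4/13$\\
Conditional lower bound~\cite{KR26} & $4/5$ & $5/8$ & $1/2$ & $5/12$ & $5/13$\\
Upper bound~\cite{TZ05,PR14,PRT12} & $1$ & $2/3$ & $1/2$ & $3/7$ & $2/5$\\
\midrule
Optimum (Theorems~\ref{thm:lower} and~\ref{thm:upper}) & $1$ & $2/3$ & $1/2$ & $5/12$ & $5/13$\\
\bottomrule
\end{tabular}
\caption{The exponent $s$ in the space $m^{1+s}$ of pivot-based $1$-hop ADOs.}
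\label{tab:exp}
\end{table}

\subsection{More Hops}

Slower oracles may combine $\beta>1$ stored distances. The bound of~\cite{KR26} for this case rests on the same assumption, which we remove as well.

\begin{theorem}\label{thm:beta}
For every real $k\ge1$ and integer $\beta\ge1$ there is a constant $C$ with the following property. For all large $n$, there is a connected unweighted $n$-vertex graph of maximum degree $3$ on which, for every $r\ge1$, every $r$-pivot $\beta$-hop $k$-stretch ADO has space at least $m^{1+\frac{2}{\beta(k+1)}}/(r\log n)^C$.
\end{theorem}

A hopset with hopbound $\beta$, together with the edges of $G$, is a $1$-pivot $\beta$-hop ADO, and a hub labeling is a $1$-pivot $2$-hop ADO. Theorem~\ref{thm:beta} therefore applies to both.

\subsection{Related Work}

\paragraph{General oracles.}
Sommer, Verbin, and Yu~\cite{SVY09} used Ramanujan graphs to prove that stretch $k$ and query time $t$ need space $n^{1+\Omega(1/(kt))}/\log n$ in the cell-probe model. For $k<3$, the exponent $s(k)$ first appeared in~\cite{PRT12} (and for $k<2$ in~\cite{PR14}), as a lower bound for constant query time under a set-intersection hypothesis. Our graphs for $k<3$ are inspired by set-intersection instances and by the private leaves of~\cite{KR26}. Our bound needs no hypothesis, but it applies only in the pivot model.

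\paragraph{Two hops.}
Chechik, Lifshitz, Kadria, and Roditty~\cite{CLKR26} give, for integers $k$, a pivot-based $2$-hop ADO for unweighted graphs with $\Ot(n^{1+1/k})$ space, stretch $k$, and additive error $k-1$. They deduce from~\cite{KR26} that the stretch is conditionally optimal up to an additive $1$. By Remark~\ref{rem:additive}, this now holds unconditionally. For hopsets and hub labelings, which have no pivots, stronger bounds are known for stretch close to $1$~\cite{KUV19,KKR26} and under the standard girth conjecture~\cite{KR26}. We do not improve those.

\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:overview} contain the preliminaries and an overview. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:frame} sets up the compression framework, and Section~\ref{sec:lower} applies it to prove Theorems~\ref{thm:beta} and~\ref{thm:lower}. Section~\ref{sec:discussion} lists what remains open.

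\section{Preliminaries}\label{sec:prelim}

We work in the model of~\cite{KR26}.

\begin{definition}\label{def:ado}
An \emph{$r$-pivot $\beta$-hop $k$-stretch ADO} for $G=(V,E)$ is a weighted graph $H=(V,E_H)$, in which every edge $xy$ has weight at least $\dG(x,y)$, together with sets $\cP(x)\ni x$ of size at most $r$. Every two vertices $u,v$ must be joined by a walk
\[
u=x_0\to p'_0\to p_1\to x_1\to p'_1\to\dots\to p_\beta\to x_\beta=v,\qquad p_i,p'_i\in\cP(x_i),
\]
of weight at most $k\,\dG(u,v)$, in which each step follows an edge of $H$ or stays in place. The steps $p'_{i-1}\to p_i$ are \emph{hops} and the others are \emph{jumps}. The \emph{space} is $|E_H|$.
\end{definition}

Walks with fewer hops are included, since steps may stay in place. If $G$ is connected and $n\ge2$, then $H$ has no isolated vertex, so $|E_H|\ge n/2$.

\begin{lemma}[Thorup and Zwick~\cite{TZ01}]\label{lem:centers}
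For every connected weighted graph and real $x\ge1$, there is a nonempty set $A$ of $O(\lceil n/x\rceil\log n)$ vertices such that every cluster $\{v:\dG(v,w)<\dG(v,A)\}$, $w\in V$, has size at most $4x$.
\end{lemma}

\subsection{Regular Matrices and Ramanujan Graphs}

A nonnegative matrix $A$ with row set $X$ and column set $Y$ is \emph{regular} if its row sums have a common value $d(A)$ and its column sums are also equal. Let $\lambda(A)$ be the spectral norm of $A-\frac{d(A)}{|Y|}\one\one^T$. Sums and products of regular matrices are regular. The parameter $d$ is additive and multiplicative, while $\lambda$ is subadditive and submultiplicative, and $\lambda(A)\le\sqrt{d(A)d(A^T)}$. For nonnegative vectors $f,f'$,
\begin{equation}\label{eq:mix}
f^TAf'\le\frac{d(A)}{|Y|}\|f\|_1\|f'\|_1+\lambda(A)\|f\|_2\|f'\|_2 .
\end{equation}
A nonnegative matrix with row sums at most $d$ and column sums at most $d|X|/|Y|$ can be \emph{padded} to an entrywise larger regular matrix with row sums $d$: add the outer product of the row and column deficits, divided by the total deficit.

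\begin{lemma}[Lubotzky, Phillips, and Sarnak~\cite{LPS88}]\label{lem:lps}
For every large $x$ there is a vertex-transitive $6$-regular graph $B$ on $N\in[x,2x]$ vertices whose eigenvalues, apart from one copy of $6$, lie in $[-2\sqrt5,2\sqrt5]$.
\end{lemma}

These are the graphs $X^{5,q}$ for primes $q\equiv1\pmod{20}$. They have $q(q^2-1)/2$ vertices, so the range of $N$ follows from the prime number theorem for progressions. Let $\nu_h$ be the size of a ball of radius $h$ in $B$, and let the matrix $Q_h$ count the non-backtracking walks of length at most $h$. Then $Q_h(x,y)\ge1$ if $\delta_B(x,y)\le h$, and $Q_h(x,y)=0$ otherwise.

\begin{lemma}\label{lem:Q}
The matrix $Q_h$ is regular, with $5^h\le d(Q_h)\le2\cdot5^h$ and $\lambda(Q_h)\le2(h+1)5^{h/2}$. If $5^h\le N$, then $5^h/(8(h+1)^2)\le\nu_h\le2\cdot5^h$.
\end{lemma}
\begin{proof}
Every row sum is $(3\cdot5^h-1)/2$. Let $S_h$ count the non-backtracking walks of lengths $h,h-2,h-4,\dots$, so that $Q_h=S_h+S_{h-1}$. If $A$ is the adjacency matrix, then $S_{-1}=0$, $S_0=I$, and $S_{h+1}=AS_h-5S_{h-1}$. An eigenvalue $2\sqrt5\cos\vartheta$ of $A$ thus gives the eigenvalue $5^{h/2}\sin((h+1)\vartheta)/\sin\vartheta$ of $S_h$, whose absolute value is at most $(h+1)5^{h/2}$. This bounds $\lambda(Q_h)$. By transitivity, each row of $Q_h$ has squared norm at most $d(Q_h)^2/N+\lambda(Q_h)^2\le8(h+1)^25^h$. Cauchy--Schwarz now gives the lower bound on the size $\nu_h$ of its support.
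\end{proof}

We also need a simple converse to~\eqref{eq:mix}, similar in spirit to that of Bilu and Linial~\cite{BL06}.

\begin{lemma}\label{lem:norm}
If a nonnegative $N\times N$ matrix $F$ satisfies $\one_S^TF\one_{S'}\le\alpha\sqrt{|S||S'|}$ for all sets $S,S'$, then $\|F\|\le\alpha(1+\ln N)$.
\end{lemma}
\begin{proof}
A nonnegative unit vector with sorted entries $f_1\ge\dots\ge f_N\ge f_{N+1}=0$ equals $\sum_i(f_i-f_{i+1})\one_{S_i}$, where $|S_i|=i$. Moreover,
$\sum_i(f_i-f_{i+1})\sqrt i=\sum_if_i(\sqrt i-\sqrt{i-1})\le(\sum_i1/i)^{1/2}$. Expand both vectors of $f^TFf'$ in this way.
\end{proof}

\section{Technical Overview}\label{sec:overview}

\paragraph{The oracle.}
We store the same kinds of distances as~\cite{TZ05,PR14,PRT12}, on a fine scale of levels. The new step is in the analysis. When the early tests of a query fail, the distances from $u$ and $v$ to their pivots satisfy a reflection inequality and a shift inequality. Together they bound the \emph{average} pivot distance over a full period of levels. For $k\ge3$ there is room for such a period, and the average lies exactly on the curve.

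\paragraph{Typical pairs get long answers.}
In~\cite{KR26}, high girth forces an answer to retrace the shortest path. Our graphs may have many cycles of length about $\log_5N$, so this fails. Instead, we use expansion to show that an oracle with about $N5^\sigma$ stored distances and $\beta$ hops has few walks of length noticeably below $2\log_5N-\beta\sigma$. A \emph{random} pair therefore gets a long answer. Random pairs are far apart, so this alone says nothing about stretch.

\paragraph{Close pairs resemble random pairs.}
We add random edges, called \emph{links}, and query the ends of short paths that contain several links. Moving one link to a random position turns the query into a nearly random pair. Suppose that the answer to the query does not depend on that link. Then the oracle reveals where the link is, since few positions lead to short answers. A charging argument, which plays the role of the windows of~\cite{KR26}, shows that in a small oracle most answers are independent of some link.

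To reach a contradiction, we must describe the oracle in fewer bits than it reveals, as in the encoding arguments of Gennaro and Trevisan~\cite{GT00}. But the oracle is polynomially larger than the graph. We therefore keep only a random sample of the hops. Hops that tend to occur together must be sampled together, and we decide which ones by optimizing over partitions.

\paragraph{Stretch below $3$.}
Here we use a layered graph of large degree and queries at constant distance. Pivot distances and hop lengths are then small integers, and rounding them up, together with a parity argument, produces the steps of $s(k)$.

\section{Oracles for Every Stretch}\label{sec:upper}

\begin{lemma}\label{lem:oracle}
Let $b\ge1$ and $a\ge b-1$ be integers. Every connected graph with positive weights has an $(a+1)$-pivot $1$-hop ADO with stretch $1+2a/b$, query time $O(a+1)$, and space $O((a+b)\,m^{1+b/(a+b)}\log^2n)$.
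\end{lemma}

\begin{proof}
Let $\mu=m^{1/(a+b)}$ and $A_0=V$. For $1\le i\le a+b$, let $A_i$ be given by Lemma~\ref{lem:centers} with $x=\mu^i$, so that $|A_i|=O(m\mu^{-i}\log n)$. Let $p_i(u)$ be a vertex of $A_i$ nearest to $u$, let $h_i(u)=\dG(u,A_i)$, and let $C_i(w)=\{v:\dG(v,w)<h_i(v)\}$. Then $|C_i(w)|\le4\mu^i$.

The pivots of $u$ are $p_0(u)=u,p_1(u),\dots,p_a(u)$. We store the distances to the pivots and, in a hash table, the distances of the following pairs.
\begin{enumerate}[label=(S\arabic*),nosep]
\item All $(u,v)$ with $\dG(u,v)<h_i(u)+h_{b-i}(v)$ for some $0\le i\le b$.
\item All $(p,v)$ with $p\in A_i$ and $v\in C_{i+b}(p)$ for some $0\le i\le a$.
\item All pairs in $A_i\times A_{a-i}$ for some $0\le i\le a$.
\end{enumerate}
A query considers the walks $u\to p_i(u)\to v$, $\;u\to p_i(v)\to v$, and $u\to p_i(u)\to p_{a-i}(v)\to v$ for $0\le i\le a$. It returns the lightest one whose hop is stored or stays in place.

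\paragraph{Space.}
Fix $i$, and let $(u,v)$ be as in (S1). If $u\in C_i(v)$ or $v\in C_{b-i}(u)$, then the pair is one of $O(n\mu^b)$. Otherwise $0<h_i(u)\le\dG(u,v)$. Let $xy$ be the edge of a shortest $u$--$v$ path with $\dG(u,x)<h_i(u)\le\dG(u,y)$. Then $u\in C_i(x)$ and $v\in C_{b-i}(y)$, which leaves $O(m\mu^b)$ pairs. For each $i$, (S2) contributes $O(m\mu^b\log n)$ pairs, and (S3) contributes $O(m^2\mu^{-a}\log^2n)=O(m\mu^b\log^2n)$.

\paragraph{Stretch.}
Let $\delta=\dG(u,v)$, and suppose that the query returns more than $(1+2a/b)\delta$. Then $(u,v)$ is not stored, so
\begin{equation}\label{eq:reflect}
h_i(u)+h_{b-i}(v)\le\delta\qquad(0\le i\le b).
\end{equation}
The walk $u\to p_i(u)\to p_{a-i}(v)\to v$ is always available, and its length is at most $\delta+2(h_i(u)+h_{a-i}(v))$. We get a contradiction by finding $0\le i\le a$ with
\begin{equation}\label{eq:goal}
h_i(u)+h_{a-i}(v)\le a\delta/b .
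\end{equation}
If $a=b-1$, then $\sum_{i=0}^a(h_i(u)+h_{a-i}(v))=\sum_{i=1}^a(h_i(u)+h_{b-i}(v))\le a\delta$. The first sum has $b$ terms, so~\eqref{eq:goal} follows. From now on, $a\ge b$.

\begin{claim}\label{cl:shift}
If $0\le i\le(a-b)/2$, then $h_{i+b}(v)\le h_i(u)+\delta$ and $h_{i+b}(u)\le h_i(v)+\delta$.
\end{claim}
\begin{proof}
We use induction on $i$. By~\eqref{eq:reflect} and the earlier cases,
$h_i(u)\le(\lfloor i/b\rfloor+1)\delta\le\frac{a+b}{2b}\delta\le a\delta/b$.
The walk $u\to p_i(u)\to v$ thus has length at most $(1+2a/b)\delta$, so its hop is not stored. By (S2), $h_{i+b}(v)\le\dG(p_i(u),v)\le h_i(u)+\delta$. The other inequality is symmetric.
\end{proof}

Put $\phi(i)=h_i(u)+h_i(v)-2i\delta/b$. We have $\phi(0)=0$, and~\eqref{eq:reflect} gives $\phi(i)+\phi(b-i)\le0$. Hence $\sum_{i=0}^{b-1}\phi(i)\le0$. By Claim~\ref{cl:shift}, $\phi(i)\le\phi(i\bmod b)$ for $0\le i\le(a+b)/2$. So $\phi$ has a nonpositive sum on any $b$ consecutive integers in $[0,(a+b)/2]$.

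Let $I$ be the $b$ consecutive integers starting at $\lceil(a-b)/2\rceil$. Both $I$ and $a-I$ lie in $[0,(a+b)/2]$, so $\phi(i)+\phi(a-i)\le0$ for some $i\in I$. That is,
\[
\bigl(h_i(u)+h_{a-i}(v)\bigr)+\bigl(h_{a-i}(u)+h_i(v)\bigr)\le2a\delta/b,
\]
and~\eqref{eq:goal} holds for $i$ or for $a-i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $k<3$, take $(a,b)=(\ell-1,\ell)$, with $\ell$ as in the definition of $s(k)$. For rational $k\ge3$, take constants with $a/b=(k-1)/2$. For irrational $k>3$, take $b=\lceil\log(2m)\rceil$ and $a=\lfloor(k-1)b/2\rfloor\ge b$. Then $1+2a/b\le k$ and $b/(a+b)=2/(k+1)+O(1/b)$.
\end{proof}

\section{The Compression Framework}\label{sec:frame}

Fix $k$ and $\beta$, a large $n$, and $r\le n$. Set
\[
Z=r\lceil\log n\rceil,\qquad\Gamma=Z^{10},\qquad\Lambda=\Gamma^{10\beta},\qquad L=\beta(\beta+1)-1,\qquad g=2\beta-1 .
\]
We write $x\preceq y$ if $x\le Z^{O(1)}y$, with an exponent that depends only on $k$ and $\beta$. For one hop, $L=g=1$, and the reader may wish to keep this case in mind.

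\subsection{Frames, Chains, and Routes}

A \emph{frame} consists of an unweighted graph $G_0=(V,E_0)$, positive integers $M,W,c,R$, sets $X_i,Y_i\subseteq V$ for $0\le i\le L$, and relations $\cD_i\subseteq Y_{i-1}\times X_i$ for $1\le i\le L$. Each $\cD_i$ is biregular of some density $\theta_i$: a vertex of $Y_{i-1}$ is related to $\theta_i|X_i|$ vertices, and a vertex of $X_i$ to $\theta_i|Y_{i-1}|$. We put $\Delta_i=\theta_iM$, and require that $\Delta_\beta=\Delta_{2\beta}=\dots=\Delta_{\beta^2}$. This common value is denoted by $\Delta$.

There are $M$ labelled \emph{links} in each of the \emph{classes} $0,\dots,L$. An \emph{instance} gives each link of class $i$ a \emph{position} $(x,y)\in X_i\times Y_i$. We call $x$ its tail and $y$ its head, and add an undirected edge $xy$ of weight $W$ to $G_0$. Loops and parallel edges are allowed. The instance is \emph{balanced} if, for every $i$, each vertex of $X_i$ is the tail of between $M/(2|X_i|)$ and $2M/|X_i|$ links of class $i$, and likewise for $Y_i$ and heads.

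A \emph{chain} is a sequence of links $e_0,\dots,e_L$, with $e_i$ of class $i$, such that $\cD_i$ relates the head of $e_{i-1}$ to the tail of $e_i$ for every $i\ge1$. Its \emph{ends} are the tail of $e_0$ and the head of $e_L$. These pairs will be our queries.

A \emph{scheme} consists of sets $\cP(x)\subseteq V$ of size at most $2r$, for $x\in V$, and tables $T_1,\dots,T_g\subseteq V\times V$, where $|T_j|\le M\Gamma$ for even $j$. Its \emph{size} is the maximum of $|T_j|$ over odd $j$. A \emph{route} is a sequence $(u,z_0,\dots,z_g,v)$ with
\[
u\in X_0,\quad v\in Y_L,\quad z_0\in\cP(u),\quad z_g\in\cP(v),\quad (z_{j-1},z_j)\in T_j\ \ (1\le j\le g).
\]
We call $(z_{j-1},z_j)$ its $j$th \emph{step}. The $\beta$ odd steps are \emph{hops}. The $\beta-1$ even steps are \emph{connectors}; each stands for the two jumps at an intermediate vertex in Definition~\ref{def:ado}. In a given instance, we fix a shortest path between every two vertices of each component. The \emph{walk} of a route concatenates the paths between its consecutive vertices. The route is \emph{short} if this walk exists and has length at most $R$.

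\begin{definition}\label{def:hard}
A frame is \emph{hard} if the following hold.
\begin{enumerate}[label=(H\arabic*),nosep]
\item We have $2r\Gamma|V|\le M\le n/\log^8n$, $|E_0|=O(M)$, and $\Delta_i\ge\Lambda$ for all $i$. If $\beta\ge2$, then also $M\ge n/\log^9n$.
\item We have $W\le c\le R\le\log^2n$ and $kc\le R+1-\Omega(1)$. In every instance, the ends of each chain are at distance at most $c$.
\item In every balanced instance, every scheme of size at most $M\Delta$ has at most $|X_0||Y_L|/\Gamma$ short routes.
\end{enumerate}
\end{definition}

\subsection{Small Schemes Reveal Links}

\begin{lemma}\label{lem:compress}
Every hard frame has a balanced instance in which no scheme of size at most $M\Delta/\Lambda$ has a short route between the ends of every chain.
\end{lemma}

\begin{proof}
All hidden constants in this proof depend only on $\beta$. Consider a balanced instance that does have such a scheme. In four steps, we show that the positions of many links can be predicted from the other links and a short string. We then show that this is unlikely for a random instance.

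Let $\cC$ be the set of chains, and let $\Pi=\Delta_1\cdots\Delta_L$. By balance, a link of class $i-1$ has between $\Delta_i/2$ and $2\Delta_i$ possible successors, and a link of class $i$ has a number of possible predecessors in the same range. So each link lies in $\Theta(\Pi)$ chains, and $|\cC|=\Theta(M\Pi)$.

Divide the classes into $\beta+1$ \emph{groups} of $\beta$ consecutive classes. The indices $i$ at which a new group starts have $\Delta_i=\Delta$. To count the chains through several given links, we extend from each of them in both directions, and between two consecutive given links we may skip one factor $2\Delta_i$ of our choice. Hence:
\begin{equation}\label{eq:codegree}
\begin{aligned}
&\text{two distinct links lie in $O(\Pi/\Lambda)$ common chains;}\\
&\text{$a+1$ links from distinct groups lie in $O(\Pi/\Delta^a)$ common chains.}
\end{aligned}
\end{equation}

\paragraph{Step 1: finding free links.}
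Fix a short route between the ends of each chain $\chi$. For a nonempty $I\subseteq\{1,\dots,g\}$, the \emph{$I$-tuple} of a route, or of its chain, is the list of its steps with indices in $I$. Let $\pi_I(\chi)$ be the fraction of chains that have the same $I$-tuple as $\chi$, and let
\[
\rho_I(\chi)=\min\{1,\ \pi_I(\chi)M/\Gamma\}.
\]
Both numbers depend only on the tuple. For each $\chi$, choose a partition of $\{1,\dots,g\}$ into \emph{blocks} that maximizes the product of $\rho_I/\Gamma$ over its blocks $I$. Splitting a block $I$ into singletons does not increase the product, so
\begin{equation}\label{eq:split}
\pi_IM\ge\rho_I/\Gamma\ge\prod_{j\in I}\bigl(\rho_{\{j\}}/\Gamma\bigr).
\end{equation}
Merging a set $\cJ$ of at least two blocks into their union $J$ does not increase it either. Thus $\rho_J\le\Gamma^{-1}\prod_{I\in\cJ}\rho_I<1$, and so
\begin{equation}\label{eq:merge}
\pi_J\le\frac1M\prod_{I\in\cJ}\rho_I .
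\end{equation}

An $I$-tuple of a chain \emph{knows} a link $e$ if $e$ lies on the fixed path of one of its steps, or if more than a $1/\Gamma$ fraction of the chains with this $I$-tuple contain $e$. A tuple knows at most $R+(L+1)\Gamma\le\Gamma^2$ links. A link of $\chi$ is \emph{free} in $\chi$ if no tuple of a block of $\chi$ knows it, and it does not lie on the fixed path, of length at most $R$, from any vertex $x$ to a vertex of $\cP(x)$. In particular, the walk of $\chi$ avoids its free links.

\begin{claim}\label{cl:free}
At least half of the chains have a free link.
\end{claim}
\begin{proof}
At most $2r|V|R\le MR/\Gamma$ links lie on the paths to pivots just mentioned. We discard the chains that contain one, which form an $O(R/\Gamma)$ fraction. We also discard the chains with $\pi_{\{j\}}<1/(\Gamma|T_j|)$ for some $j$, which form at most a $g/\Gamma$ fraction.

For a remaining chain, $\rho_{\{j\}}/\Gamma$ is at least $\Gamma^{-4}\Lambda/\Delta$ for odd $j$, and at least $\Gamma^{-4}$ for even $j$. Let $I$ be a set with $a$ odd elements. By~\eqref{eq:split}, the remaining chains that have $I$ as a block have at most $M(\Delta/\Lambda)^a\Gamma^{4g}$ distinct $I$-tuples.

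Call such a block \emph{greedy} if $a\ge1$ and its tuple knows links of the chain in $a+1$ groups, or if $a=0$ and its tuple knows two links of the chain. We count the remaining chains in which $I$ is a greedy block by choosing the tuple, then the known links, and then applying~\eqref{eq:codegree}. In the two cases we get
\[
M(\Delta/\Lambda)^a\Gamma^{4g}\cdot\Gamma^{2(a+1)}\cdot O(\Pi/\Delta^a)
\qquad\text{and}\qquad
M\Gamma^{4g}\cdot\Gamma^4\cdot O(\Pi/\Lambda).
\]
Since $a\le\beta$ and $4g+2(\beta+1)=10\beta-2$, both are $O(M\Pi/\Gamma^2)$. We discard these chains too, for every $I$. In total we have discarded an $o(1)$ fraction.

In any other chain, the blocks that contain hops know links of the chain in at most $\beta$ groups altogether. This leaves one group, in which the chain has $\beta$ links. At most $\beta-1$ blocks contain no hop, and each knows at most one of these links. So one of them is free.
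\end{proof}

By averaging, there are a class $i$, a partition $\cI$, and a set $\cC'$ of at least $c_1M\Pi$ chains, with $c_1=\Omega(1)$, such that every chain of $\cC'$ has partition $\cI$ and has a free link in class $i$.

\paragraph{Step 2: hiding links.}
Let $S$ contain each link of class $i$ independently with probability $\xi=1/(2R)$. Let $\cC''$ consist of the chains of $\cC'$ whose class-$i$ link is in $S$ and whose walk avoids $S$. A walk has at most $R$ edges and avoids the free link, so each chain of $\cC'$ is in $\cC''$ with probability at least $\xi/2$. We can therefore fix $S$ with
\[
|\cC''|-\tfrac14c_1\Pi|S|\ge\tfrac14c_1\xi M\Pi .
\]
Let $\cC_e$ be the set of chains of $\cC''$ that contain $e\in S$, and call $e$ \emph{rich} if $|\cC_e|\ge c_1\Pi/4$. As $|\cC_e|=O(\Pi)$ for every $e$, there are $\Omega(M/R)$ rich links.

\paragraph{Step 3: sampling the scheme.}
For each $I\in\cI$, put each $I$-tuple of a chain into a \emph{sketch}, independently with its probability $\rho_I$. The expected size of the sketch is at most $gM/\Gamma$. Give a route the \emph{mass} $\prod_{I\in\cI}1/\rho_I$ if its $I$-tuples, $I\in\cI$, are all in the sketch, and mass $0$ otherwise. Every route has expected mass at most $1$, and the route of a chain has expected mass exactly $1$. Let $\Sigma_e$ be the sum, over $\chi\in\cC_e$, of the mass of the route of $\chi$.

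\begin{claim}\label{cl:moment}
If $e$ is rich, then $\Sigma_e\ge c_1\Pi/8$ with probability $\Omega(1)$.
\end{claim}
\begin{proof}
We have $\EE\Sigma_e=|\cC_e|$. For $\chi,\chi'\in\cC_e$, let $\cJ$ be the set of blocks $I$ on which their tuples agree and $\rho_I(\chi)<1$. The expected product of their masses is $\prod_{I\in\cJ}1/\rho_I(\chi)$. Fix $\chi$ and $\cJ$. We claim that there are $O(\Pi\prod_{I\in\cJ}\rho_I(\chi))$ choices of $\chi'$.

If $\cJ$ is empty, this holds because $\chi'$ contains $e$. If $\cJ=\{I\}$, then the $I$-tuple of $\chi$ does not know $e$, so there are at most $|\cC|\pi_I/\Gamma=|\cC|\rho_I/M$ choices. If $|\cJ|\ge2$, then by~\eqref{eq:merge} there are at most $(|\cC|/M)\prod_{I\in\cJ}\rho_I$ choices. Since $|\cC|/M=O(\Pi)$, this proves the bound in all cases.

Hence $\EE\Sigma_e^2=O(|\cC_e|\Pi)=O((\EE\Sigma_e)^2)$, and the Paley--Zygmund inequality applies.
\end{proof}

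By Claim~\ref{cl:moment}, with probability $\Omega(1)$ a constant fraction of the rich links satisfy $\Sigma_e\ge c_1\Pi/8$. Using Markov's inequality and (H3), we fix a sketch for which this holds and, in addition, the sketch has $O(M/\Gamma)$ tuples and the short routes have total mass $O(|X_0||Y_L|/\Gamma)$. Let $S'\subseteq S$ consist of exactly $t=\lceil c_2M/R\rceil$ links with $\Sigma_e\ge c_1\Pi/8$, where $c_2>0$ depends only on $\beta$.

\paragraph{Step 4: decoding.}
Write down the sets $\cP(x)$, the partition $\cI$, and the sampled tuples with their values $\rho_I$. Each value is specified by two integers of size at most $M^{L+1}$. The string has length $O((r|V|+M/\Gamma)\log n)=O(M\log n/\Gamma)\le t$.

A decoder receives this string, $i$, $S'$, and the positions of all links outside $S'$. It builds the graph $G'$ without the links of $S'$. For $u\in X_0$ and $v\in Y_L$, it computes the total mass $\omega(u,v)$ of the routes from $u$ to $v$ that are short in $G'$. Deleting links does not decrease distances, so $\sum_{u,v}\omega(u,v)=O(|X_0||Y_L|/\Gamma)$.

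The decoder then scores each position $(x,y)\in X_i\times Y_i$. It considers all ways to complete a hypothetical link at $(x,y)$ to a chain, using links of the other classes, and adds up $\omega(u,v)$ over the ends $u,v$ of these chains. It outputs the positions with score at least $c_1\Pi/8$.

For $e\in S'$, the walks of the chains in $\cC_e$ avoid $S$, so their routes are short in $G'$. The true position of $e$ thus has score at least $\Sigma_e$, and it is output.

Next we bound the size of the output. Fix $u$ and $v$. If $i\ge1$, then by balance the number of ways to choose $e_0,\dots,e_{i-1}$ and $x$, starting at $u$, is at most
\[
\frac{2M}{|X_0|}\cdot2\Delta_1\cdots2\Delta_{i-1}\cdot\theta_i|X_i|=2^i\Delta_1\cdots\Delta_i\frac{|X_i|}{|X_0|}.
\]
The right-hand side is also valid for $i=0$, where $x=u$. Similarly, there are at most $2^{L-i}\Delta_{i+1}\cdots\Delta_L|Y_i|/|Y_L|$ ways to choose $y$ and the later links. The scores therefore sum to $O(\Pi|X_i||Y_i|/\Gamma)$. So the output has at most $c_3|X_i||Y_i|/\Gamma$ positions, where $c_3$ depends only on $\beta$. On inputs for which the output would be larger or undefined, we let the decoder output nothing.

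\paragraph{A random instance.}
Choose all positions independently and uniformly. The expected number of tails or heads of a class at a relevant vertex is at least $M/|V|\ge\log^{10}n$. By Chernoff bounds, the instance is balanced with probability $1-o(1)$.

For fixed $i$, $S'$, and string, the decoder's output is independent of the positions of the links in $S'$. It contains all of them with probability at most $(c_3/\Gamma)^t$. The probability that this happens for some $i$, $S'$, and string of at most $t$ bits is at most
\[
(L+1)\binom Mt2^{t+1}(c_3/\Gamma)^t\le2(L+1)\bigl(O(R/\Gamma)\bigr)^t=o(1).
\]
So in some balanced instance it does not happen. By Steps 1--4, this instance has no scheme of the stated kind.
\end{proof}

\subsection{Passing to Unweighted Graphs of Degree Three}

\begin{lemma}\label{lem:transfer}
Let $0<s\le1$ and $\varepsilon>0$ be constants. Suppose that for all large $n$ and all $r\le n^\varepsilon$ there is a hard frame with $M\Delta\succeq n^{1+s}$. Then there is a constant $C$ such that, for all large $n$, some connected unweighted $n$-vertex graph of maximum degree $3$ requires space $m^{1+s}/(r\log n)^C$ from every $r$-pivot $\beta$-hop $k$-stretch ADO, for every $r\ge1$.
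\end{lemma}

\begin{proof}
Let $r\le n^\varepsilon$ be a power of two, and let $G$ be the instance given by Lemma~\ref{lem:compress}. Delete its loops, and make it connected by adding at most $|V|$ edges of weight $R+1$. This does not change which routes are short.

Let $\zeta=\lceil\log^4n\rceil$. Replace each vertex $x$ by a binary tree of depth $O(\log n)$ with root $\hat x$, with one leaf for each edge at $x$ and one spare leaf. Replace each edge of weight $w$ by a path of $\zeta w$ edges between the corresponding leaves. The resulting \emph{piece} has $O(MR\zeta)=O(n/\log^2n)$ vertices.

Build a piece for each power of two $r\le n^\varepsilon$. Join one spare leaf of each piece to its own vertex of a new path, whose length is chosen to make the total number of vertices $n$. The final graph $G^+$ is connected and has maximum degree $3$, so $m=\Theta(n)$.

Consider an $r$-pivot ADO for $G^+$, where $r\le n^\varepsilon$ is a power of two, and the instance $G$ of the corresponding piece. For a vertex $z$ of $G^+$, define $\ends(z)\subseteq V$ as follows. It is $\{x\}$ if $z$ is in the tree of $x$, and $\{x,y\}$ if $z$ is inside the path of an edge $xy$. If $z$ is outside the piece, it is $\{x^*\}$, where $x^*$ is the vertex whose tree is joined to the new path. We define a scheme on $G$.
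\begin{itemize}[nosep]
\item The set $\cP(x)$ is the union of $\ends(p)$ over the pivots $p$ of $\hat x$.
\item Each odd table is the union of $\ends(z)\times\ends(z')$ over all $z,z'$ that are equal or adjacent in $H$. It has at most $4(2|E_H|+n)\le16|E_H|$ pairs.
\item Each even table is the union of $\ends(p)\times\ends(p')$ over all pivots $p,p'$ of a common vertex. Even tables exist only if $\beta\ge2$, and then they have at most $4r^2n\le M\Gamma$ pairs.
\end{itemize}

Let $u,v$ be the ends of a chain. The distance from $\hat u$ to $\hat v$ in $G^+$ is at most $\zeta c+O(c\log n)=\zeta(c+o(1))$. By (H2), the ADO yields a walk from $\hat u$ to $\hat v$ in $G^+$ of length less than $\zeta(R+1)$, which visits the pivots $p'_0,p_1,p'_1,\dots,p_\beta$ of Definition~\ref{def:ado} in order.

Contract every tree to a point, and contract everything outside the piece into $x^*$. We get a walk in the subdivision of $G$. Replace each of the $2\beta$ pivots by the last vertex of $V$ that the walk visits at or before it. This vertex belongs to the ends of the pivot, so we obtain a route from $u$ to $v$. Its length in $G$ is an integer smaller than $R+1$, so it is short. Lemma~\ref{lem:compress} now gives $16|E_H|>M\Delta/\Lambda\succeq n^{1+s}$.

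For any other $r\le n^\varepsilon/2$, round $r$ up to a power of two. For $r>n^\varepsilon/2$, the bound follows from $|E_H|\ge n/2$ if $C$ is large enough.
\end{proof}

\begin{remark}\label{rem:additive}
The proof has slack $\Omega(\zeta)$ in the length of the walk. Theorems~\ref{thm:lower} and~\ref{thm:beta} therefore remain true if the ADO may also make an additive error of $O(\log^3n)$.
\end{remark}

\section{Lower Bounds for Pivot-Based ADOs}\label{sec:lower}

It remains to build hard frames. Each construction uses a large constant $C_1$. The exponents hidden in $\preceq$ while we verify (H3) do not depend on $C_1$, so $C_1$ can be chosen afterwards. We then take $r\le n^\varepsilon$, with $\varepsilon>0$ small enough that the sizes below are well defined. In both constructions, $K=\Lambda$.

\subsection{The Curve, for Every Hopbound}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
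Let $G_0=B$ be a graph from Lemma~\ref{lem:lps} with $n/(2\log^8n)\le KN\le n/\log^8n$. Let $M=KN$ and $X_i=Y_i=V(B)$ for all $i$. Let $\sigma\ge0$ be the largest integer with
\begin{equation}\label{eq:sigma}
5^{(k+1)\beta\sigma}\le N^2/Z^{C_1}.
\end{equation}
If $\beta\mid i$, let $\cD_i$ relate the vertices at distance at most $\sigma$ in $B$. Otherwise let $\cD_i$ be equality. Thus $\Delta=K\nu_\sigma$, and the other $\Delta_i$ equal $K$. Since $5^\sigma\le N$, Lemma~\ref{lem:Q} gives $5^\sigma\preceq\Delta\preceq5^\sigma$. Finally, set
\[
K'=4(L+1)K,\qquad W=\lceil2\log_5(4K'\log^4n)\rceil,\qquad c=\beta\sigma+(L+1)W,\qquad R=\lceil kc\rceil .
\]
Then $R=O(\log n)$ and $5^R\preceq5^{k\beta\sigma}$, and (H1) and (H2) hold. To verify (H3), fix a balanced instance $G$.

\begin{claim}\label{cl:sparse}
Let $h\le R$ and $\varphi\ge1$. If $F$ is the $0/1$ matrix of a set of at most $\varphi N$ ordered pairs, each at distance at most $h$ in $G$, then $\|F\|\preceq\sqrt{\varphi5^h}$.
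\end{claim}
\begin{proof}
By balance, the adjacency matrix of the links has row and column sums at most $K'$. Pad it to a regular matrix $P$, so that $\lambda(P)\le d(P)=K'$. Splitting a shortest path at its links shows that $F$ is entrywise at most
\[
A=\sum_{j\ge0}\ \sum_{h_0+\dots+h_j=h-jW}Q_{h_0}PQ_{h_1}\cdots PQ_{h_j},
\]
where the $h_i$ are nonnegative integers. The inner sum has at most $(h+1)^j$ terms. By Lemma~\ref{lem:Q}, and since $5^{W/2}\ge4K'(h+1)^2$,
\begin{align*}
d(A)&\le2\cdot5^h\sum_{j\ge0}\Bigl(\frac{2K'(h+1)}{5^W}\Bigr)^j\le4\cdot5^h,\\
\lambda(A)&\le2(h+1)5^{h/2}\sum_{j\ge0}\Bigl(\frac{2K'(h+1)^2}{5^{W/2}}\Bigr)^j\le4(h+1)5^{h/2}.
\end{align*}
For sets $S,S'$, we combine~\eqref{eq:mix} with the bound on the number of pairs, and use $\min\{x,y\}\le\sqrt{xy}$:
\begin{align*}
\one_S^TF\one_{S'}&\le\min\Bigl\{\varphi N,\ \frac{4\cdot5^h|S||S'|}{N}\Bigr\}+\lambda(A)\sqrt{|S||S'|}\\
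&\le\bigl(2\sqrt\varphi+4(h+1)\bigr)5^{h/2}\sqrt{|S||S'|}.
\end{align*}
Lemma~\ref{lem:norm} completes the proof.
\end{proof}

Take a scheme of size at most $M\Delta$. A route has $g+2$ legs: two jumps and $g$ steps. Fix their lengths $h_0,\dots,h_{g+1}$, with sum at most $R$. There are at most $(R+1)^{g+2}\preceq1$ ways to do so. Let $F_j$ be the matrix of the pairs that are allowed in leg $j$ and are at distance $h_j$. Claim~\ref{cl:sparse} applies with $\varphi\preceq5^\sigma$ to the $\beta$ hops, and with $\varphi\preceq1$ to the jumps and connectors. By~\eqref{eq:sigma}, the number of routes with these lengths is
\[
\one^TF_0\cdots F_{g+1}\one\le N\prod_j\|F_j\|\preceq N\,5^{(R+\beta\sigma)/2}\preceq N\,5^{(k+1)\beta\sigma/2}\le N^2Z^{-C_1/2}.
\]
For large $C_1$, there are thus at most $N^2/\Gamma$ short routes, which is (H3).

By the maximality of $\sigma$, we have $M\Delta\succeq N5^\sigma\succeq n^{1+\frac2{\beta(k+1)}}$. The theorem follows from Lemma~\ref{lem:transfer}.
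\end{proof}

\subsection{One Hop and Stretch Below Three}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $k\ge3$, this is Theorem~\ref{thm:beta} with $\beta=1$. So let $\beta=1$, let $\ell\ge1$ be an integer, and let $k<3-2/(\ell+1)$. We build a hard frame with $M\Delta\succeq n^{1+\ell/(2\ell-1)}$.

\paragraph{The frame.}
Let $\kappa=K^4$. Let $D=5^\tau$ be the largest power of $5$ with $2K\kappa Z^{C_1}D^{2\ell-1}\le n/\log^8n$. Take $B$ from Lemma~\ref{lem:lps} with
\[
Z^{C_1}D^{2\ell-2}\le N\le2Z^{C_1}D^{2\ell-2}.
\]
Form a graph with $\ell$ layers, each a copy of $V(B)$, by joining $x$ in one layer to $y$ in the next whenever $\delta_B(x,y)\le\tau$. The graph $G_0$ consists of $\kappa$ disjoint copies of this layered graph, whose vertices we call \emph{base} vertices, and of two sets $X_0,Y_1$ of $n_0=\kappa ND$ isolated \emph{terminals} each.

Let $Y_0$ be the union of the first layers and $X_1$ the union of the last layers. Let $\cD_1$ relate two vertices if they are in the same copy and are at distance at most $(\ell-1)\tau$ as vertices of $B$. Related vertices are joined by a path of $\ell-1$ edges. Set
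\[
M=Kn_0,\qquad W=1,\qquad c=\ell+1,\qquad R=3\ell .
\]
Then $\Delta=KD\nu_{(\ell-1)\tau}$, so $D^\ell\preceq\Delta\preceq D^\ell$ by Lemma~\ref{lem:Q}. We also have $|V|\le(\ell+2)n_0$, and $3\ell+1-kc$ is a positive constant. Hence (H1) and (H2) hold.

\paragraph{Short routes.}
Fix a balanced instance and a scheme with $|T_1|\le M\Delta\preceq n_0D^\ell$. Terminals have degree at most $2K$, and base vertices have degree $O(KD)$. We must show that at most $n_0^2/\Gamma$ routes $(u,z_0,z_1,v)$ are short.

Suppose first that the walk of the route has no terminal in its interior. Then $u$ and $v$ have links into the same copy. A terminal $u$ has links into at most $2K$ copies, and each copy meets at most $2M/\kappa$ links of class $1$. So there are at most
\[
n_0\cdot2K\cdot\frac{2M}\kappa\cdot(2r)^2=\frac{16r^2n_0^2}{K^2}\le\frac{n_0^2}{2\Gamma}
\]
routes of this kind.

Now consider the short routes whose walks visit terminals at least three times. Regard $X_0$ as layer $0$ and $Y_1$ as layer $\ell+1$. Every edge joins consecutive layers, so the length of a walk from $X_0$ to $Y_1$ has the parity of $\ell+1$. It is therefore at most $3\ell-1$, and the walk makes at most $3\ell-3$ visits to base vertices.

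The \emph{type} of a route records the lengths of its three legs, and which visits are to terminals. There are $O(1)$ types. Fix one, and let $h$ be the length of the hop. Let $\alpha$ and $\alpha'$ be the numbers of base vertices on the two jumps, including $z_0$ and $z_1$, respectively. Let $\gamma$ be the number of base vertices on the hop, excluding its last vertex. Only the visit to $z_0$ can be counted twice, so
\begin{equation}\label{eq:type}
\alpha+\gamma+\alpha'\le3\ell-2\qquad\text{and}\qquad\alpha+h+\alpha'\le3\ell-1 .
\end{equation}
By the degree bounds, a given $z_0$ leaves $\preceq D^\alpha$ choices for $u$, and a given $z_1$ leaves $\preceq D^{\alpha'}$ choices for $v$. Note also that $n_0\ge Z^{C_1}D^{2\ell-1}$.

\paragraph{Case 1: $\alpha+\alpha'\le\ell-1$.}
Choosing the hop first, we see that the number of routes of this type is
\[
\preceq|T_1|D^{\ell-1}\preceq n_0D^{2\ell-1}\le n_0^2Z^{-C_1}.
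\]

\paragraph{Case 2: $\alpha+\alpha'\ge\ell$.}
By~\eqref{eq:type}, $\gamma\le2\ell-2$. Project every base vertex to $V(B)$, forgetting its copy and layer, and leave the terminals unchanged. The matrix of the projected links has $2n_0$ rows with sums at most $2K$, and $N$ columns with sums at most $4K\kappa D=2K\cdot2n_0/N$. Pad it to a regular matrix $P$. Then
\[
d(P)\preceq1,\qquad d(P^T),\,d(Q_\tau)\preceq D,\qquad\lambda(P),\,\lambda(P^T),\,\lambda(Q_\tau)\preceq\sqrt D .
\]
Let $A$ be the product of $h$ matrices that follows the type of the hop. It has a factor $P$ for an edge from a terminal, $P^T$ for an edge to a terminal, and $Q_\tau$ for an edge between base vertices. For $h=0$ it is the identity. This matrix is regular and has at least $N$ columns, with $d(A)\preceq D^\gamma$ and $\lambda(A)\preceq D^{h/2}$. Its entry at the projection of any hop of this type is at least $1$.

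Let $f(x)$ count the pairs $(u,z_0)$, with $u\in X_0$ and $z_0\in\cP(u)$, whose jump has the given type and in which $z_0$ projects to $x$. Define $f'$ in the same way from the pairs $(v,z_1)$. We have $\|f\|_1\le2rn_0$. At most $\ell\kappa$ vertices project to each point, so $\|f\|_\infty\preceq D^\alpha$, and hence $\|f\|_2^2\preceq n_0D^\alpha$. The same bounds hold for $f'$, with $\alpha'$ in place of $\alpha$. By~\eqref{eq:mix} and~\eqref{eq:type}, the number of routes of this type is at most
\[
f^TAf'\preceq\frac{D^\gamma n_0^2}N+n_0D^{(\alpha+h+\alpha')/2}\le\frac{D^{2\ell-2}n_0^2}N+n_0D^{2\ell-1}\le2n_0^2Z^{-C_1},
\]
where we used $(3\ell-1)/2\le2\ell-1$.

\medskip
For large $C_1$, the two cases give at most $n_0^2/(2\Gamma)$ routes over all types. This proves (H3). By the maximality of $D$, we have $M\succeq D^{2\ell-1}\succeq n$, and so $M\Delta\succeq n^{1+\ell/(2\ell-1)}$. Lemma~\ref{lem:transfer} completes the proof.
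\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Polylogarithmic factors.}
We have not optimized the constant $C$. At the stretches where $s(k)=2/(k+1)$, the conditional bound of~\cite{KR26} has the same exponent as ours and loses only $r^2\log n$, which is less than we lose. Our results say nothing about the girth conjecture itself.

\paragraph{Open problems.}
For one hop, the exponent is now known at every stretch. For more hops, we do not know whether Theorem~\ref{thm:beta} is tight. At integer stretches and two hops, the exponent in unweighted graphs lies between $1/(k+1)$ and $1/k$ if a constant additive error is allowed, by Remark~\ref{rem:additive} and~\cite{CLKR26}.

\begin{problem}
Determine the optimal space exponent of $\Ot(1)$-pivot $\beta$-hop ADOs for $\beta\ge2$.
\end{problem}

Our lower bounds use the fact that an answer is the length of a walk. They do not apply to data structures that compute their answers in some other way.

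\begin{problem}
Is there a stretch $k$ for which some ADO with $\Ot(1)$ query time uses $O(m^{1+s(k)-\varepsilon})$ space on all sparse graphs, for a constant $\varepsilon>0$?
\end{problem}

\end{document}
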